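\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\catC}{\mathcal{C}}
\newcommand{\catD}{\mathcal{D}}
\newcommand{\catE}{\mathcal{E}}
\newcommand{\catF}{\mathcal{F}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Op}{\mathbf{Op}}
\newcommand{\Poly}{\mathbf{Poly}}
\newcommand{\Span}{\mathbf{Span}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Asm}{\mathrm{Asm}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\opto}{\rightsquigarrow}
\newcommand{\sh}{\mathbf{a}}
\newcommand{\nil}{[\,]}
\newcommand{\leaf}{\mathrm{leaf}}
\newcommand{\node}{\mathrm{node}}
\newcommand{\ttag}{\mathsf{t}}
\newcommand{\ftag}{\mathsf{f}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

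\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examp}[thm]{Example}

\begin{document}

\title{Free Monads and Predicative Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the double category of monotone operators presented by polynomials. The existence of free monads in it
is a categorical form of Aczel's set compactness principle, and we show that this one axiom suffices as a basis
for predicative topos theory. Our main theorem states that a Heyting pretopos with a natural numbers object
satisfying the axiom is locally cartesian closed and has W-types, and that the axiom passes to slices, to sheaves
on arbitrary internal sites and to realizability categories. The axiom holds in every elementary topos with a
natural numbers object and in every predicative topos in the sense of van den Berg. We thus obtain a notion of
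predicative topos that is closed under sheaves and realizability and also includes all toposes, with no appeal
to the axiom of multiple choice.
\end{abstract}


\maketitle

\section*{Introduction}

Many inductive constructions are free monads. Fiore, Gambino and Kock~\cite{FGK} gave this observation a general
form by extending Street's formal theory of monads~\cite{Street} to double categories, where free categories appear
as the free monads on spans and wellfounded trees give the free monads on polynomials. Their construction for
polynomials works over any $\Pi W$-pretopos, that is, any locally cartesian closed pretopos with W-types. Moerdijk
and Palmgren~\cite{MP00} had proposed these categories as a predicative counterpart of elementary toposes, with
inductive types in the place of power objects. But toposes owe much of their usefulness to the fact that sheaves
and realizability, formed inside a topos, give a topos again. It has since been a basic problem of predicative topos
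theory to find axioms which provide the free monads and are reproduced by these two constructions.

Van den Berg~\cite[\S1]{BergPred} formulates the problem as a list of requirements. Here and below, a topos is an
elementary topos with a natural numbers object. The predicative toposes should
\begin{enumerate}[(1)]
\item be locally cartesian closed pretoposes with a natural numbers object;
\item include all toposes;
\item include the setoids of Martin-L\"of type theory;
\item include the sets of the constructive set theory $\mathbf{CZF}$;
\item support formal topology;
\item be closed under internal sheaves and realizability;
\item include interesting categories that are not toposes.
\end{enumerate}
He explains that (4) must be abandoned if (5) is to cover the theorem that inductively generated formal spaces are
set-presented, since $\mathbf{CZF}$ does not prove it~\cite{BMDerived}. The best solution so far, developed
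in~\cite{BergPred,BMAMC} on the basis of~\cite{MP02}, consists of the $\Pi W$-pretoposes satisfying the axiom of
multiple choice AMC, also known as WISC. This solution abandons~(2) as well. Indeed, AMC fails in some
toposes~\cite{Roberts}, and it was adopted because some choice seemed unavoidable in the absence of power objects.
Postulating universes, as in~\cite{BergSheaves}, also excludes some toposes. So does postulating free algebras for
infinitary equational theories, by a theorem of Blass~\cite{Blass} proved relative to large cardinals.

We show that all the requirements other than (4) can be met together. The axiom that we use is again the existence
of free monads, but in a third double category. A polynomial in a category~$\catE$ acts on subobjects as well as on
families of objects, and we call the resulting operators on subobjects presentable. We prove that these operators
form a double category with free monads exactly when $\catE$ satisfies a categorical form of Aczel's Set Compactness
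Theorem~\cite{AczelTop,AczelRathjen}: closure under a small family of rules is computed by a single application of
another small family of rules. A Heyting pretopos with a natural numbers object and this property will be called a
set-compact pretopos. All toposes and all $\Pi W$-pretoposes with AMC are examples. Our main result is that every
set-compact pretopos is a $\Pi W$-pretopos, and that slices, sheaves on internal sites and realizability categories
over it are again set-compact pretoposes. If (5) is understood to include the Set Compactness Theorem, as it is
in~\cite{BMAMC}, then no larger class of categories can meet the requirements. We also show that, over a set-compact
pretopos, the same constructions preserve van den Berg's principle of non-deterministic inductive
definitions~\cite{BergNID}, which is used in further parts of formal topology.

The proof reverses the usual order of the argument. In~\cite{BMAMC}, set compactness is deduced from W-types by forming
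a set of derivations. Choice enters there because a derivation has to be picked for each premise of a rule, and it
enters again when W-types are constructed in sheaves and in realizability categories. Our stability proofs never
form a set of derivations. A presentation of a closure operator records only which assumptions suffice for a
conclusion. This information can be carried into the new category, since its subobjects are described by subobjects
of the base subject to rules. Exponentials and W-types are recovered afterwards.

Several ingredients come from earlier work. Presentable operators and their iteration were studied in type theory by
Hancock and Hyvernat~\cite{HH}, under the name of interaction structures. Our construction of W-types adapts an
argument of van den Berg~\cite[\S3]{BergNID}, who obtained fullness and W-types from his non-deterministic principle
by treating trees as minimal sets of paths. He notes there that he could not derive set compactness from that
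principle. Associated sheaves are described by local singletons, following Veit~\cite{Veit}; see~\cite{AGLW} for a
predicative associated sheaf theorem in categories of classes. The use of tagged trees as realizers for inductively
defined predicates is standard. What is new is that set compactness is itself preserved, and that it can therefore
replace both W-types and choice.

\subsection*{Plan of the paper.} Section~\ref{sec:op} introduces presentable operators and identifies set compactness
with the existence of free monads. Section~\ref{sec:w} derives exponentials and W-types from it.
Section~\ref{sec:main} gives examples of set-compact pretoposes, states the main result, Theorem~\ref{thm:main},
and draws its consequences. The proof of Theorem~\ref{thm:main} occupies Section~\ref{sec:proof}.

\section{Monads in the double category of operators}
\label{sec:op}

\subsection*{Preliminaries.} A \emph{positive Heyting category} is a regular category with disjoint and stable finite
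sums in which, for every map $f$, the pullback operation $f^*$ on subobjects has a right adjoint $\forall_f$. We
write $\exists_f$ for its left adjoint. A \emph{Heyting pretopos} is a positive Heyting category that is exact.
Regular epimorphisms are called \emph{covers}. In this section $\catE$ is a positive Heyting category, and we use its
internal first-order logic.

Since there need be no power objects, we must say what it means to quantify over subsets. A \emph{subset of $X$ at
stage $Z$} is a subobject $S$ of $Z \times X$, regarded as a family $(S_z)_{z \in Z}$. For $f : Z' \to Z$ we abbreviate
$(f \times 1)^*S$ to $f^*S$. A statement about all subsets of~$X$ refers to subsets at all stages. In an internal
argument, a formula with a free variable in $X$ defines a subset of $X$ at the stage formed by the other variables
and the hypotheses in force. A \emph{truth value} is a subset of~$1$.

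\begin{defn} \label{def:operator} \hfill
\begin{enumerate}[(i)]
\item An \emph{operator} $F : X \opto Y$ is a family of monotone maps $\Sub(Z \times X) \to \Sub(Z \times Y)$, natural
in $Z$. Operators are composed and ordered pointwise.
\item A \emph{family of rules} $(K_a, y_a)_{a \in A}$ from $X$ to $Y$ consists of an object $A$, a subset $K$ of $X$ at
stage $A$ and a map $A \to Y$. The elements of $K_a$ are the \emph{premises} of the rule $a$, and $y_a$ is its
\emph{conclusion}. The family \emph{presents} the operator
\[
F(S) = \{\, y \in Y \mid \exists a \in A \, ( y_a = y \wedge K_a \subseteq S ) \,\} .
\]
An operator of this form is called \emph{presentable}.
\end{enumerate}
\end{defn}

A polynomial
\begin{equation}
\label{equ:poly}
X \xleftarrow{\ \sigma\ } B \xrightarrow{\ \theta\ } A \xrightarrow{\ \tau\ } Y
\end{equation}
determines the rules $(\sigma(B_a), \tau a)_{a \in A}$, where $B_a = \theta^{-1}(a)$. Every family of rules arises in
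this way, with $B = K$. Hence the presentable operators are the composites $\exists_\tau \forall_\theta \sigma^*$. In
particular $u^*$, $\exists_u$ and $\forall_u$ are presentable for every map~$u$.

\begin{lem} \label{thm:basic}
Presentable operators $X \opto Y$ are closed under finite joins. If $F$ is presentable, then so are $F u^*$,
$\exists_v F$ and $w^* F$ for all maps $u$, $v$, $w$ of suitable type, and so is $F \exists_m$ for every monomorphism
$m$ into $X$.
\end{lem}

\begin{proof}
Joins are presented by sums of families. Let $(K_a, y_a)_{a \in A}$ present $F$. The rules $(u(K_a), y_a)$ present
$Fu^*$, and the rules $(K_a, v y_a)$ present $\exists_v F$. For $w^*F$, pull $A$ back along $w$. For $F\exists_m$, take
the rules $(m^{-1}K_a, y_a)$ for those $a$ such that $K_a$ is contained in the image of $m$.
\end{proof}

\subsection*{Set compactness.} Let $\Phi : X \opto X$ be an operator. A subset $S$ at stage $Z$ is \emph{$\Phi$-closed}
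if $\Phi(S) \subseteq S$. The \emph{closure} $\Cl_\Phi(S)$, if it exists, is the least $\Phi$-closed subobject of
$Z \times X$ containing $S$.

\begin{defn} \label{def:sc}
We say that $\catE$ is \emph{set compact} if, for every presentable operator $\Phi : X \opto X$, there is a presentable
operator $\Phi^* : X \opto X$ such that $\Phi^*(S)$ is the closure of $S$ for every subset $S$ at every stage.
\end{defn}

The subset $S \cup \Phi\Phi^*(S)$ is contained in $\Phi^*(S)$ and is therefore $\Phi$-closed. Hence
\begin{equation}
\label{equ:fixed}
\Phi^*(S) = S \cup \Phi \Phi^*(S) .
\end{equation}
The next lemma is the criterion by which we verify set compactness in Section~\ref{sec:proof}.

\begin{lem} \label{thm:criterion}
Let $\Phi : X \opto X$ be an operator for which every subset, at every stage, has a closure. Then $\Cl_\Phi$ is an
operator. It is presented by a family of rules $(K_i, x_i)_{i \in I}$ provided that the following conditions hold.
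\begin{enumerate}[(a)]
\item The graph of $x : I \to X$ is contained in $\Cl_\Phi(K)$.
\item Let $S$ be a subset at stage $Z$ and let $\xi : Z \to X$ be a map whose graph is contained in $\Cl_\Phi(S)$. Then
there are a cover $e : Z' \to Z$ and a map $i : Z' \to I$ with $x \circ i = \xi \circ e$ and $i^*K \subseteq e^*S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f : Z' \to Z$. By naturality of $\Phi$, the operation $f^*$ preserves closed subsets. So does its right adjoint,
since for closed $T$ we have
\[
f^* \Phi(\forall_{f \times 1} T) = \Phi(f^* \forall_{f \times 1} T) \subseteq \Phi(T) \subseteq T .
\]
Thus $f^*\Cl_\Phi(S)$ is closed and contains $f^*S$. If $T$ is closed and contains $f^*S$, then
$\Cl_\Phi(S) \subseteq \forall_{f \times 1}T$, that is, $f^*\Cl_\Phi(S) \subseteq T$. Hence $\Cl_\Phi$ is natural, and
it is clearly monotone.

Let $\Psi$ be the operator presented by the given rules. If $K_i \subseteq S$, then
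$x_i \in \Cl_\Phi(K_i) \subseteq \Cl_\Phi(S)$ by (a). So $\Psi \leq \Cl_\Phi$. For the converse, let $S$ be a subset
at stage $Z$, and apply (b) to its pullback to the stage $\Cl_\Phi(S) \subseteq Z \times X$, taking for $\xi$ the
second projection.
\end{proof}

\begin{lem} \label{thm:compose}
If $\catE$ is set compact, presentable operators are closed under composition.
\end{lem}

\begin{proof}
Let $F : X \opto Y$ and $G : Y \opto W$ be presentable. Define $\Phi$ on $X + Y + W$ by
$\Phi(S + T + U) = \emptyset + F(S) + G(T)$. It is presentable by Lemma~\ref{thm:basic}, and the closure of
$S + \emptyset + \emptyset$ is $S + F(S) + GF(S)$. So $GF = \iota_W^* \, \Phi^* \, \exists_{\iota_X}$, where $\iota_X$ and
$\iota_W$ are the inclusions, and Lemma~\ref{thm:basic} applies again.
\end{proof}

\subsection*{Free monads.} Suppose that presentable operators are closed under composition. They are then the
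horizontal arrows of a double category $\Op_\catE$, whose objects and vertical arrows are those of~$\catE$. Given
$F : X \opto Y$, $F' : X' \opto Y'$, $u : X \to X'$ and $v : Y \to Y'$, there is a unique square with this boundary if
$\exists_v F \leq F' \exists_u$, and there is none otherwise.

The horizontal 2-category of $\Op_\catE$ is locally ordered, and its monads are the presentable closure operators.
By~\cite[Theorem~1.1 and Definition~1.2]{FGK}, it admits the construction of free monads if and only if for every
presentable $\Phi : X \opto X$ there is a monad $\Phi^\dagger \geq \Phi$ such that
\begin{equation}
\label{equ:free}
F \leq G \ \text{ and } \ \Phi G \leq G \quad \Longrightarrow \quad \Phi^\dagger F \leq G
\end{equation}
for all presentable $F, G : Y \opto X$. A double category admits the construction of free monads if the forgetful
double functor from its monads to its endomorphisms has a vertical left adjoint~\cite[Definition~2.8]{FGK}.

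\begin{thm} \label{thm:double}
For a positive Heyting category $\catE$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $\catE$ is set compact.
\item Presentable operators are closed under composition, and the horizontal 2-category of $\Op_\catE$ admits the
construction of free monads.
\end{enumerate}
When they hold, the double category $\Op_\catE$ admits the construction of free monads.
\end{thm}

\begin{proof}
If (i) holds, we have Lemma~\ref{thm:compose}, and $\Phi^\dagger = \Phi^*$ satisfies~\eqref{equ:free}.

Assume (ii), and let $(K_a, x_a)_{a \in A}$ present $\Phi$. The subset $\Phi^\dagger(S)$ is $\Phi$-closed and contains
$S$. It remains to show that $\Phi^\dagger(T) \subseteq T$ for every $\Phi$-closed $T \subseteq Z \times X$. Let $\Phi_Z$
be the operator on $Z \times X$ presented by the rules $(\{z\} \times K_a, (z, x_a))$, and let $M = (\Phi_Z)^\dagger$. We
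apply~\eqref{equ:free} three times.

First, $T$ defines a presentable operator $0 \opto Z \times X$, given by rules without premises, and $\Phi_Z T \leq T$.
Hence $M(T) \subseteq T$.

Secondly, define an operator on $Z \times X$ by
\[
M'(U) = \{ (z,x) \mid (z,x) \in M(\{z\} \times U_z) \} .
\]
It is presented by those rules $(L, (z,x))$ in a presentation of $M$ for which $L \subseteq \{z\} \times X$. From
$1 \leq M$ and $\Phi_Z M \leq M$ we get $1 \leq M'$ and $\Phi_Z M' \leq M'$. Hence $M \leq M'$.

Thirdly, let $N = \forall_\pi M \pi^*$, where $\pi : Z \times X \to X$ is the projection. It is a composite of
presentable operators, and $1 \leq N$ and $\Phi N \leq N$. Hence $\Phi^\dagger \leq N$.

Now let $x \in \Phi^\dagger(T_z)$. By the third step, $(z,x) \in M(Z \times T_z)$. By the second,
$(z,x) \in M(\{z\} \times T_z) \subseteq M(T)$. By the first, $(z,x) \in T$. This proves (i).

For the last claim we use~\cite[Theorem~3.7]{FGK}. It states that a framed bicategory~\cite{Shulman} admits the
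construction of free monads if its horizontal 2-category does and has local coproducts, provided that its category of
horizontal arrows and squares has equalizers preserved by the source and target functors. Here local coproducts are
joins. The functor sending a horizontal arrow to its source and target is faithful. It is also a fibration, the
cartesian lift of $(u,v)$ at $F'$ having domain $v^* F' \exists_u$. So $\Op_\catE$ is a framed bicategory. The
equalizer of two parallel squares is the cartesian lift of the equalizers of their vertical sides.
\end{proof}

\begin{rmk} \label{rmk:choice}
Passing from a polynomial to its operator does not in general respect composition. An operation of a composite
polynomial contains a function that chooses a rule for each premise of another rule. The composite of the operators
asks only that such rules exist. This is why the free monad on a polynomial does not directly give a presentation
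of~$\Phi^*$.
\end{rmk}

\section{Exponentials and W-types}
\label{sec:w}

In this section $\catE$ is a set-compact Heyting pretopos.

\subsection*{Slices and exponentials.} We begin by showing that set compactness holds with parameters.

\begin{lem} \label{thm:slice}
Every slice $\catE/J$ is set compact.
\end{lem}

\begin{proof}
A family of rules on $p : X \to J$ in $\catE/J$ is a family of rules on $X$ in $\catE$ in which the premises of each rule
lie in the same fibre as its conclusion. Let $\Phi$ be the operator that it presents in $\catE$. Let $j \in J$ and
$S \subseteq X_j$. The subset $\Phi^*(S) \cap X_j$ contains $S$ and is closed under the rules over $j$. If
$T \subseteq X_j$ has these two properties, then $\{ x \mid px = j \Rightarrow x \in T \}$ is $\Phi$-closed and contains
$S$, so $\Phi^*(S) \cap X_j \subseteq T$. Thus the closure in $\catE/J$ is $\Phi^*(S) \cap X_j$. It is presented by those
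rules $(K_i, x_i)$ in a presentation of $\Phi^*$ for which $K_i \subseteq X_{p x_i}$.
\end{proof}

In the next lemma, a \emph{property} of subsets of $X$ is given by a formula of the internal language, in which
presentable operators may occur.

\begin{lem} \label{thm:small}
Suppose that there is a family $(K_i)_{i \in I}$ of subsets of $X$ such that every subset with a given property is
equal to some $K_i$. Then the subsets with this property \emph{form an object}: there is a family $(E_v)_{v \in V}$
of such subsets in which each of them, at any stage, occurs for a unique $v$.
\end{lem}

\begin{proof}
Take the subobject of those $i$ for which $K_i$ has the property, and let $V$ be its quotient by the relation
$K_i = K_{i'}$. The family $K$ descends to a family $E$ over $V$. If $S$ is a subset at stage $Z$ with the property,
then the relation $E_v = S_z$ is total and single-valued, so it is the graph of a map $Z \to V$.
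\end{proof}

\begin{prop} \label{thm:lcc}
The category $\catE$ is locally cartesian closed.
\end{prop}

\begin{proof}
By Lemma~\ref{thm:slice} it suffices to construct an exponential $C^B$. The operator $B \times C \opto 1$ sending $R$
to the truth value $\forall b \, \exists c \, (b,c) \in R$ is presentable by Lemma~\ref{thm:compose}. So there is a
family $(K_i)$ of total relations such that every total relation contains some $K_i$. A total and single-valued
relation is equal to every total relation that it contains. By Lemma~\ref{thm:small}, the total and single-valued
relations form an object, and this object is $C^B$.
\end{proof}

\subsection*{W-types.} For $f : B \to A$, let $P_f(Y) = \sum_{a \in A} Y^{B_a}$. The \emph{W-type} of $f$ is the initial
$P_f$-algebra. The following lemma is a variant of a known characterization of W-types~\cite{BergInd}.

\begin{lem} \label{thm:recursion}
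If there is a monomorphism $s : P_f(Y) \to Y$, then the W-type of $f$ exists. In particular, if there is a
monomorphism $1 + Y \to Y$, then $\catE$ has a natural numbers object.
\end{lem}

\begin{proof}
Let $W \subseteq Y$ be the closure of $\emptyset$ under the rules $(\{ tb \mid b \in B_a \}, s(a,t))$, where
$(a,t) \in P_f(Y)$. This is the least subalgebra of $Y$. Two algebra maps out of $W$ with the same codomain are equal,
since their equalizer is a subalgebra.

Let $(V, v)$ be an algebra. Let $H \subseteq W \times V$ be the closure of $\emptyset$ under the rules
\[
\big( \{ (tb, gb) \mid b \in B_a \}, \ (s(a,t), v(a,g)) \big), \qquad a \in A, \ t \in W^{B_a}, \ g \in V^{B_a} .
\]
By~\eqref{equ:fixed} and the injectivity of $s$, we have $(s(a,t), y) \in H$ if and only if $y = v(a,g)$ for some $g$
with $(tb, gb) \in H$ for all $b \in B_a$. If each $tb$ is related by $H$ to exactly one element, there is exactly one
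such $g$. So the elements of $W$ related to exactly one element form a subalgebra, which must be $W$. Thus $H$ is the
graph of a map, and this map is an algebra map by the definition of~$H$.
\end{proof}

\begin{thm} \label{thm:wtypes}
If $\catE$ has a natural numbers object $N$, then it is a $\Pi W$-pretopos.
\end{thm}

\begin{proof}
Let $f : B \to A$, and let $L = \sum_{n \in N} B^{\{0, \ldots, n-1\}}$ be the object of finite lists in $B$. We write
$\nil$ for the empty list, and $b \cdot l$ and $l \cdot b$ for the results of adding $b$ at the beginning and at the
end of~$l$. We think of a subset $t \subseteq L \times A$ as a labelling of addresses.

Let $G(t)$ be the least subset of $L$ which contains $l$ whenever there is $a$ such that $(l,a) \in t$ and
$l \cdot b \in G(t)$ for all $b \in B_a$. It is obtained by closing $t + \emptyset \subseteq (L \times A) + L$ under the
rules
\[
\big( \{(l,a)\} + \{ l \cdot b \mid b \in B_a \}, \ l \big), \qquad (l,a) \in L \times A ,
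\]
and restricting to $L$. Hence $G$ is a presentable operator. By~\eqref{equ:fixed},
\begin{equation}
\label{equ:good}
l \in G(t) \iff \exists a \, \big( (l,a) \in t \wedge \forall b \in B_a \ \, l \cdot b \in G(t) \big) .
\end{equation}
We call $t$ a \emph{tree} if it satisfies the following conditions:
\begin{enumerate}[(T1)]
\item if $(l,a) \in t$ and $(l,a') \in t$, then $a = a'$;
\item if $(l \cdot b, a) \in t$, then $(l, fb) \in t$;
\item $\nil \in G(t)$.
\end{enumerate}

We claim that if $t$ is a tree, $t' \subseteq t$ and $\nil \in G(t')$, then $t' = t$. By~\eqref{equ:good} and (T1), if
$(l,a) \in t$ and $l \in G(t')$, then $(l,a) \in t'$ and $l \cdot b \in G(t')$ for all $b \in B_a$. It therefore suffices
to prove that $(l,a) \in t$ implies $l \in G(t')$. We use induction on the length of $l$. The case of $\nil$ is the
hypothesis. If $(l \cdot b, a) \in t$, then $(l, fb) \in t$ by (T2). So $l \in G(t')$ by induction, and therefore
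$l \cdot b \in G(t')$. This proves the claim.

Let $(K_i, l_i)$ present $G$. By (T3), every tree contains some $K_i$ with $l_i = \nil$, and by the claim it is equal to
that $K_i$. By Lemma~\ref{thm:small}, the trees form an object $Y$.

For $a \in A$ and a family of trees $(t_b)_{b \in B_a}$, put
\[
t = \{ (\nil, a) \} \cup \{ (b \cdot l, a') \mid b \in B_a, \ (l,a') \in t_b \} .
\]
Conditions (T1) and (T2) for $t$ follow from the same conditions for the $t_b$. For $b \in B_a$, the subset
$\{ l \mid b \cdot l \in G(t) \}$ has the closure property that defines $G(t_b)$, so it contains $\nil$. Hence $G(t)$
contains the one-element list $b \cdot \nil$ for every $b \in B_a$, and (T3) follows. We have defined a map
$P_f(Y) \to Y$. It is monic, since $a$ and the $t_b$ can be read off from $t$. Now apply Lemma~\ref{thm:recursion}.
\end{proof}

\section{Set-compact pretoposes}
\label{sec:main}

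\begin{defn}
A \emph{set-compact pretopos} is a set-compact Heyting pretopos with a natural numbers object.
\end{defn}

\subsection*{Examples.} We use AMC in the form of~\cite[\S3]{BergPred}. It says that for every map $\theta : B \to A$
there are maps $p : C \to A$, $D \to C$ and $q : D \to B$ with two properties. First, $q$ maps each $D_c$ onto $B_{pc}$.
Secondly, it holds internally that for every $a \in A$ and every cover $E \to B_a$ there are $c \in C$ with $pc = a$ and
a map $D_c \to E$ over $B_a$. Item~(ii) below is the theorem of van den Berg and Moerdijk~\cite[\S2]{BMAMC}, whose
proof we repeat in our setting.

\begin{prop} \label{thm:examples} \hfill
\begin{enumerate}[(i)]
\item Every topos is a set-compact pretopos.
\item Every $\Pi W$-pretopos satisfying AMC is a set-compact pretopos.
\end{enumerate}
\end{prop}

\begin{proof}
In a topos, $\Cl_\Phi(S)$ is the internal intersection of the closed subsets containing $S$. It is presented by the
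rules $(S,x)$, where $S$ ranges over the power object of $X$ and $x \in \Cl_\Phi(S)$.

For (ii), let $\Phi$ be given by a polynomial~\eqref{equ:poly} with $Y = X$, and apply AMC to $\theta$. Let $W$ be the
W-type with a constant $\leaf(x)$ for each $x \in X$ and an operation $\node(c,-)$ of arity $D_c$ for each $c \in C$.
Define $r : W \to X$ by $r(\leaf(x)) = x$ and $r(\node(c,t)) = \tau p c$. The subtree relation on $W$ is definable by
means of finite lists. Call $w$ \emph{correct} if $r(td) = \sigma q d$ for every subtree $\node(c,t)$ of $w$ and every
$d \in D_c$. Let $K_w$ consist of those $x$ for which $\leaf(x)$ is a subtree of $w$, and let $\Psi$ be presented by the
rules $(K_w, r(w))$ with $w$ correct.

The leaves show that $S \subseteq \Psi(S)$. Suppose that $\sigma(B_a) \subseteq \Psi(S)$. Then $B_a$ is covered by the
object of pairs $(b,w)$ such that $w$ is correct, $r(w) = \sigma b$ and $K_w \subseteq S$. By AMC we obtain $c$ over $a$ and
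$t : D_c \to W$ such that $\node(c,t)$ is correct and has its leaves in $S$. So $\tau a \in \Psi(S)$, and $\Psi(S)$ is
closed. Finally, let $T$ be closed and contain $S$. Since each $D_c$ covers $B_{pc}$, induction on $w$ shows that
$r(w) \in T$ whenever $w$ is correct and $K_w \subseteq S$.
\end{proof}

\begin{examp} \label{thm:moreexamples}
By~\cite[\S6]{BergPred}, item (ii) applies to the setoids of Martin-L\"of type theory, to the ex/lex completion of any
$\Pi W$-pretopos, and to the subcountable objects of the effective topos. It thus provides examples that are not
toposes. Item (i) applies to the topos of Roberts~\cite{Roberts}, in which AMC fails. Set compactness of a product of
two categories is checked componentwise, so there are also set-compact pretoposes that neither are toposes nor
satisfy AMC.
\end{examp}

\subsection*{Sheaves and realizability.} An \emph{internal site} in $\catE$ consists of an internal category $\bbC$ and a
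family $(R_u)_{u \in U}$, where $R_u$ is a sieve on an object $c_u$. We require only that for every $u$ and every
$f : d \to c_u$ there is $u'$ with $c_{u'} = d$ and $R_{u'} \subseteq f^* R_u$. In particular, covers need not compose. An
internal presheaf is a \emph{sheaf} if every matching family on every $R_u$ has a unique amalgamation. We write
$\Sh_\catE(\bbC, R) \subseteq \Psh_\catE(\bbC)$ for the resulting categories.

Let $\bbA$ be a partial combinatory algebra in $\catE$, for example the natural numbers with Kleene application. An
\emph{assembly} is an object $X$ with a relation $n \Vdash x$ between $\bbA$ and $X$ such that every $x$ has a realizer
$n$. A morphism of assemblies is a map $f$ for which it holds internally that some $e \in \bbA$ \emph{tracks} $f$, that
is, $en$ is defined and $en \Vdash fx$ whenever $n \Vdash x$. As in~\cite{BMII,BergPred}, the \emph{realizability
category} $\RT_\catE(\bbA)$ is the ex/reg completion of the category $\Asm_\catE(\bbA)$ of assemblies.

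\begin{thm} \label{thm:main}
Let $\catE$ be a set-compact pretopos. Then $\catE$ is a $\Pi W$-pretopos, and the following categories are again
set-compact pretoposes:
\begin{enumerate}[(i)]
\item $\catE/J$, for every object $J$;
\item $\Sh_\catE(\bbC, R)$, for every internal site $(\bbC, R)$;
\item $\RT_\catE(\bbA)$, for every partial combinatory algebra $\bbA$ in $\catE$.
\end{enumerate}
In {\rm (ii)}, the inclusion of sheaves into presheaves has a left adjoint that preserves finite limits.
\end{thm}

We postpone the proof to Section~\ref{sec:proof} and first record what the theorem gives.

\begin{cor} \label{thm:freemonads}
Let $\catF$ be obtained from a set-compact pretopos by finitely many of the constructions in Theorem~\ref{thm:main}.
Then the double categories $\Span_\catF$, $\Poly_\catF$ and $\Op_\catF$ admit the construction of free monads, and every
inductively generated formal space in $\catF$ is set-presented.
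\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, $\catF$ is set compact and is a $\Pi W$-pretopos. By~\cite[Proposition~3.8]{FGK}, spans admit
free monads over a pretopos with parametrized list objects, and polynomials do so over a locally cartesian closed
category with disjoint sums and W-types. Both statements apply to $\catF$. For operators, use Theorem~\ref{thm:double}.
The cover relation of an inductively generated formal space~\cite{CSSV} is by definition the closure under a family of
rules on its basic opens, and the space is set-presented when this closure operator is presentable.
\end{proof}

Thus the set-compact pretoposes meet all the requirements listed in the Introduction except (4). Requirements (1)
and (6) are Theorem~\ref{thm:main}, requirement (5) is Corollary~\ref{thm:freemonads}, and (2), (3) and (7) follow from
Proposition~\ref{thm:examples} and Example~\ref{thm:moreexamples}. We do not claim that set compactness is necessary
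for (6) alone.

\subsection*{Non-deterministic inductive definitions.} Palmgren's theorems on points and coequalizers of formal spaces
are not known to follow from W-types and AMC. Van den Berg derives them from a principle that he calls NID and
justifies in type theory~\cite{BergNID}. We state it in the form given in~\cite[\S4]{BergNID}.

A \emph{model} of a pair of presentable operators $F, G : X \opto Y$ is a subset $S$ with $F(S) \subseteq G(S)$. Finitely
many conditions of this kind can be merged into one, by taking the sum of the codomains. A \emph{generating family} for
the pair is a family $(K_i, x_i)_{i \in I}$ in which each $K_i$ is a model containing $x_i$, and such that for every model
$S$ and every $x \in S$ there is $i$ with $x_i = x$ and $K_i \subseteq S$. The principle NID says that every pair has a
generating family. It holds in every topos, where we may take all pairs of a model and an element of it.

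\begin{thm} \label{thm:nid}
If a set-compact pretopos satisfies NID, then so do the categories in items {\rm (i)--(iii)} of Theorem~\ref{thm:main}.
\end{thm}

This is proved at the end of the next section, by the same constructions as Theorem~\ref{thm:main}.

\section{Proof of the Main Theorem}
\label{sec:proof}

Let $\catE$ be a set-compact pretopos. It is a $\Pi W$-pretopos by Theorem~\ref{thm:wtypes}, and item (i) follows from
Lemma~\ref{thm:slice}. For the other categories it is enough, by Lemma~\ref{thm:recursion}, to show that they are
set-compact Heyting pretoposes containing a monomorphism $1 + Y \to Y$.

\subsection*{Presheaves.} Let $\bbC$ be an internal category. Then $\Psh_\catE(\bbC)$ is a Heyting pretopos in which finite
limits, sums and images are computed pointwise~\cite{MP00}, and the constant presheaf on $N$ gives the required
monomorphism. We write $|P|$ for the object of all elements of a presheaf $P$, and $x \cdot g$ for restriction along $g$.

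For an object $W$ of $\catE/\bbC_0$, with structure map $w \mapsto c_w$, let $W_!$ be the sum of the representable
presheaves on the $c_w$. Its elements are the pairs $(w,f)$ with $f$ an arrow into $c_w$, and a map $W_! \to P$ is a
family of elements of the $P(c_w)$. For a presheaf $X$, let $\tilde X$ be the object of $\catE/\bbC_0$ whose fibre over $c$
consists of the pairs $(f,x)$ with $f : d \to c$ and $x \in X(d)$. A subpresheaf of $W_! \times X$ is the same as a subset
of $\tilde X$ at stage $W$ that is closed under the \emph{restriction rules} $(\{(f,x)\}, (fg, x \cdot g))$.

Let $F : X \opto Y$ be presented in $\Psh_\catE(\bbC)$ by $K \subseteq A \times X$ and $\tau : A \to Y$. By the usual formula
for $\forall$ in presheaves, for a subpresheaf $T \subseteq Z \times X$ and $(z,y) \in Z(d) \times Y(d)$ we have
$(z,y) \in F(T)$ if and only if there is $a \in A(d)$ with $\tau a = y$ such that
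\begin{equation}
\label{equ:kripke}
(z \cdot g, x) \in T \quad \text{for all $g : d' \to d$ and $x \in X(d')$ with $(a \cdot g, x) \in K$.}
\end{equation}
At the stages $Z = W_!$, therefore, $F$ is computed by the operator $\tilde F : \tilde X \opto \tilde Y$ in $\catE/\bbC_0$
with the rules
\[
\big( \{ (fg, x) \mid (a \cdot g, x) \in K \}, \ (f, \tau a) \big), \qquad f : d \to c, \ a \in A(d) .
\]

Now let $\Phi : X \opto X$ be presentable. By~\eqref{equ:kripke}, the $\Phi$-closed subpresheaves of $Z \times X$ are the
subobjects of $|Z \times X|$ that are closed under a family of rules in $\catE$, including rules for restriction. So
closures exist at all stages. At the stages $W_!$ they are given by $\Theta^*$, where $\Theta$ is the join of
$\tilde\Phi$ and the restriction rules, and $\Theta^*$ exists in $\catE/\bbC_0$ by Lemma~\ref{thm:slice}.

From a presentation of $\Theta^*$, keep the rules whose conclusion has an identity arrow as its first component, and
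write them as $(L_i, (1_{c_i}, x_i))_{i \in I}$. Let $\hat L \subseteq I_! \times X$ be the subpresheaf generated by the
$L_i$, and let $\hat x : I_! \to X$ correspond to the $x_i$. We check the conditions of Lemma~\ref{thm:criterion} for
$\hat L$ and $\hat x$.

For (a), we have $(1_{c_i}, x_i) \in \Theta^*(L_i) \subseteq \Theta^*(\hat L_i)$, and these elements generate the graph of
$\hat x$.

For (b), let the graph of $\xi : Z \to X$ lie in $\Cl_\Phi(S)$. For $z \in Z(c)$, put
$S^z = \{ (f,x) \mid (z \cdot f, x) \in S \}$. These subsets form the pullback of $S$ along the canonical map
$|Z|_! \to Z$. Since closures are natural, $(1_c, \xi z) \in \Theta^*(S^z)$. Hence $|Z|$ is covered by the object $V$ of
pairs $(z,i)$ with $z \in Z(c_i)$, $x_i = \xi z$ and $L_i \subseteq S^z$. For such a pair we also have
$\hat L_i \subseteq S^z$, because $S^z$ is closed under restriction. The cover $V_! \to Z$ and the map $V_! \to I_!$ are
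as required.

Thus $\Psh_\catE(\bbC)$ is a set-compact pretopos.

\subsection*{The associated sheaf functor.} Let $\catF$ be any set-compact pretopos and let $(D_v)_{v \in V}$ be a family of
truth values in it. Call an object $Y$ a \emph{sheaf} if the diagonal $Y \to Y^{D_v}$ is invertible for all $v \in V$.
Let $j : 1 \opto 1$ be the free monad on the operator with the rules $(D_v, *)$, and let $\catF_j$ be the full
subcategory of sheaves.

A truth value $q$ is \emph{closed} if $(D_v \Rightarrow q) \Rightarrow q$ for all $v$, and $j(p)$ is the least closed truth
value implied by $p$. We call $p$ \emph{dense} if $j(p)$ holds. Closed truth values are stable under conjunction,
universal quantification and $p \Rightarrow (-)$. We shall repeatedly use the following consequence of the definition
of $j$: \emph{in proving a closed statement, we may assume any dense one.} A subset $S$ is \emph{$j$-closed} if each
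truth value $x \in S$ is closed. Equality in a sheaf is closed, and a subobject of a sheaf is a sheaf if and only if it
is $j$-closed.

If $Y$ is a sheaf and $p$ is dense, then $Y \to Y^p$ is invertible. This is clear when $p$ holds, so it suffices to
show that the statement is closed. If it holds under the assumption $D_v$, then $Y^{D_v} \to (Y^p)^{D_v}$ is invertible.
The maps $Y \to Y^{D_v}$ and $Y^p \to (Y^p)^{D_v} \cong (Y^{D_v})^p$ are invertible too, and hence so is $Y \to Y^p$.

Consider a map $g : X \to Y$ into a sheaf such that
\begin{equation}
\label{equ:reflection}
gx = gx' \ \Rightarrow \ j(x = x') \qquad \text{and} \qquad \forall y \ j(\exists x \ gx = y) .
\end{equation}
Then $g$ is a reflection of $X$ into $\catF_j$. Indeed, let $h : X \to Y'$ be a map into a sheaf. For $y \in Y$, the map $h$
is constant on $g^{-1}(y)$, because equality in $Y'$ is closed. So it determines an element of $(Y')^p \cong Y'$, where
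$p$ is the dense truth value $\exists x \ gx = y$. This defines an extension of $h$ along $g$. The extension is unique,
again because equality in $Y'$ is closed.

To construct such a map, call $s \subseteq X$ a \emph{local singleton} if it is $j$-closed, $j(\exists x \ x \in s)$ holds,
and $j(x = x')$ holds for all $x, x' \in s$. The operator $s \mapsto j(\exists x \ x \in s)$ is presentable by
Lemma~\ref{thm:compose}. So there is a family $(K_i)$, with each $\exists x \ x \in K_i$ dense, such that every local
singleton $s$ contains some $K_i$. In that case
\[
s = \{ x \mid j(x \in K_i) \} .
\]
The right-hand side is contained in $s$ since $s$ is $j$-closed. Conversely, let $x \in s$. To prove $j(x \in K_i)$ we may
assume that there is $x' \in K_i$, and then that $x = x'$. By Lemma~\ref{thm:small}, the local singletons form an object
$\sh X$.

The object $\sh X$ is a sheaf. Equality in it is closed, since its elements are $j$-closed subsets, and so
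$\sh X \to (\sh X)^{D_v}$ is monic. Given a local singleton $s$ defined under the assumption $D_v$, put
$\bar s = \{ x \mid D_v \Rightarrow x \in s \}$. Then $\bar s$ is $j$-closed, and $\bar s = s$ under the assumption $D_v$.
The other two conditions on a local singleton are closed, so they hold for $\bar s$.

Define $\eta : X \to \sh X$ by $\eta x = \{ x' \mid j(x' = x) \}$. Since $x \in s$ implies $s = \eta x$, the map $\eta$
satisfies~\eqref{equ:reflection}. So $\sh$ is left adjoint to the inclusion of $\catF_j$.

Sheaves are closed under finite limits. For a pullback, the map
\[
X_1 \times_{X_0} X_2 \longrightarrow \sh X_1 \times_{\sh X_0} \sh X_2
\]
satisfies~\eqref{equ:reflection}. The first condition holds componentwise. For the second, given $(s_1, s_2)$ we may assume
that $s_1 = \eta x_1$ and $s_2 = \eta x_2$. The images of $x_1$ and $x_2$ in $X_0$ are then identified by $\eta$, so we may
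assume that they are equal. Hence $\sh$ preserves finite limits.

It follows that $\catF_j$ is a pretopos, and that $\sh$ preserves covers and finite sums. In particular there is a
monomorphism $1 + \sh N \to \sh N$. The $j$-closed subobjects are stable under $\forall$, so $\catF_j$ is a Heyting
pretopos, with the same universal quantifiers and implications as $\catF$.

\subsection*{Set compactness in sheaves.} Let $\Phi$ be presented by a family of rules on $X$ in $\catF_j$. Let $\Phi'$ be
the operator on $X$ in $\catF$ presented by the same rules together with the rules $(\{ x \mid D_v \}, x)$, for $x \in X$
and $v \in V$. If $Z$ is a sheaf, the $\Phi'$-closed subobjects of $Z \times X$ in $\catF$ are exactly its $\Phi$-closed
subobjects in $\catF_j$. Hence closures exist in $\catF_j$ and are given by $(\Phi')^*$.

Let $(K_i, x_i)_{i \in I}$ present $(\Phi')^*$. Applying $\sh$, we obtain $\sh K \subseteq \sh I \times X$ and
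$\bar x : \sh I \to X$ with $\bar x \circ \eta = x$. We check the conditions of Lemma~\ref{thm:criterion}.

For (a), let $T$ be the closure of $\sh K$. Then $\eta^* T$ is $\Phi'$-closed and contains $K$, so it contains the graph of
$x$. The closed statement $\bar x(s) \in T_s$ therefore holds for all $s$ in the image of $\eta$.
By~\eqref{equ:reflection}, it holds for all $s \in \sh I$.

For (b), let $S$ and $\xi$ be given at a stage $Z$ in $\catF_j$. In $\catF$ there are a cover $e : Z' \to Z$ and a map
$i : Z' \to I$ with $x \circ i = \xi \circ e$ and $i^*K \subseteq e^*S$. The functor $\sh$ preserves covers and finite
limits, and it fixes $Z$, $X$ and $S$. So $\sh e$ and $\sh i$ are as required.

Thus $\catF_j$ is a set-compact pretopos.

To obtain item (ii), let $\catF = \Psh_\catE(\bbC)$, let $V = U_!$, and let $D \subseteq V$ be the sum of the sieves $R_u$.
A presheaf lies in $\catF_j$ if and only if matching families on all the sieves $f^*R_u$ have unique amalgamations. This
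implies that it is a sheaf for the site. Conversely, let $(x_g)$ be a matching family on $f^*R_u$ in a sheaf for the
site. Its restriction to some $R_{u'} \subseteq f^*R_u$ has a unique amalgamation $x$. For $g \in f^*R_u$, the elements
$x \cdot g$ and $x_g$ agree on $g^*R_{u'}$, which contains a sieve of the site, so they are equal. Hence
$\catF_j = \Sh_\catE(\bbC, R)$, and (ii) is proved.

\subsection*{Exact completion.} Let $\catC$ be a positive Heyting category and $\catD$ its ex/reg completion. We use the
following facts~\cite{Carboni,BMI}. The category $\catD$ is a Heyting pretopos, and it contains $\catC$ as a full
subcategory with the same finite limits, finite sums, covers and universal quantifiers. Every subobject in $\catD$ of an
object of $\catC$ lies in $\catC$. Every object of $\catD$ is covered by an object of $\catC$.

We show that $\catD$ is set compact if $\catC$ is. Let $(K_a, x_a)_{a \in A}$ present an operator $\Phi$ on $X$ in $\catD$.
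Choose covers $q : X_0 \to X$ and $A_0 \to A \times_X X_0$ with $X_0$ and $A_0$ in $\catC$. Let $\Phi_0$ be the operator on
$X_0$ with a rule $(q^{-1}K_a, x_0)$ for each element of $A_0$ over $(a, x_0)$, and a rule $(\{x_0\}, x_0')$ for each pair
with $qx_0 = qx_0'$. These rules form a family in $\catC$. At any stage in $\catD$, the $\Phi_0$-closed subsets are the
subsets $q^*T$ with $T$ a $\Phi$-closed subset of $X$.

Take a presentation of $\Phi_0^*$ in $\catC$, and let $\Psi$ be the operator that it presents in $\catD$. At stages in
$\catC$, the subset $\Psi(S)$ is closed, contains $S$, and is contained in every closed subset containing $S$. Every stage
in $\catD$ is covered by one in $\catC$, and pullback along a cover reflects inclusions, so the same holds at all stages.
Hence $\exists_q \Psi q^*$ computes closures for $\Phi$. It is presentable by Lemma~\ref{thm:basic}.

\subsection*{Assemblies.} We use $\lambda$-abstraction, tuples, the Booleans $\ttag$ and $\ftag$, definition by cases and the
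recursion theorem in $\bbA$~\cite[Chapter~1]{Oosten}. A statement that a term lies in a subset includes the statement
that it is defined.

The category $\Asm_\catE(\bbA)$ is a positive Heyting category, with the following structure. The verification
in~\cite[\S2]{BMII} is written for Kleene application and applies to any $\bbA$.
\begin{itemize}
\item Finite limits are formed as in $\catE$, with tuples of realizers.
\item A morphism $f : X \to Y$ is a cover if and only if there is $e$ such that, whenever $n \Vdash y$, we have $en \Vdash x$
for some $x$ with $fx = y$.
\item Subobjects of $X$ are represented by \emph{predicates} $S \subseteq \bbA \times X$, with fibres $S(x) \subseteq \bbA$.
The predicate $S$ represents the assembly of those $x$ with $S(x)$ inhabited, realized by the pairs $\langle n, r \rangle$
with $n \Vdash x$ and $r \in S(x)$. Thus $S \leq T$ if and only if there is $u$ with $unr \in T(x)$ whenever $n \Vdash x$ and
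$r \in S(x)$. Pullback is substitution.
\item For $\theta : B \to A$, the predicate $(\forall_\theta S)(a)$ consists of those $e$ with $en \in S(b)$ for all
$b \in B_a$ and $n \Vdash b$.
\end{itemize}
If we let every element of $\bbA$ realize every natural number, we obtain an assembly $Y$ with a monomorphism
$1 + Y \to Y$. By the previous subsection, item (iii) will follow once we know that $\Asm_\catE(\bbA)$ is set compact.

Let $\Phi$ be given by a polynomial~\eqref{equ:poly} of assemblies with $Y = X$. A predicate $T$ on $Z \times X$ is
$\Phi$-closed if and only if there is $v \in \bbA$ such that, for all $k \Vdash z$, $m \Vdash a$ and $e \in \bbA$,
\begin{equation}
\label{equ:realclosed}
\big( \forall b \in B_a \ \forall n \Vdash b \ \ en \in T(z, \sigma b) \big) \ \Longrightarrow \ vkme \in T(z, \tau a) .
\end{equation}
Call a triple $(m,a,e)$ \emph{admissible} if $m \Vdash a$ and $en$ is defined for all $b \in B_a$ and $n \Vdash b$. For such
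a triple, put
\[
L_{m,a,e} = \{ (en, \sigma b) \mid b \in B_a, \ n \Vdash b \} \subseteq \bbA \times X .
\]
Let $\Theta$ be the operator on $\bbA \times X$ in $\catE$ presented by the rules
$(L_{m,a,e}, (\langle \ftag, m, e \rangle, \tau a))$. Let $\iota(r,x) = (\langle \ttag, r \rangle, x)$ and
$\Gamma = \Theta^* \exists_\iota$. By Lemma~\ref{thm:compose}, $\Gamma$ is presentable.

For a predicate $S$ on $Z \times X$, put $S_z = \{ (r,x) \mid r \in S(z,x) \}$ and
\[
C(z,x) = \{ w \mid (w,x) \in \Gamma(S_z) \} .
\]
We claim that $C$ represents the closure of $S$. The map $r \mapsto \langle \ttag, r \rangle$ shows that $S \leq C$, and
$\lambda k m e . \langle \ftag, m, e \rangle$ satisfies~\eqref{equ:realclosed} for $C$. Suppose that $T$ is closed, with $v$
as in~\eqref{equ:realclosed}, and that $uknr \in T(z,x)$ whenever $k \Vdash z$, $n \Vdash x$ and $r \in S(z,x)$. Let
$\hat\sigma$ track $\sigma$. The recursion theorem gives $h$ with
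\begin{align*}
h \, k \, n \, \langle \ttag, r \rangle & \simeq u \, k \, n \, r , \\
h \, k \, n \, \langle \ftag, m, e \rangle & \simeq v \, k \, m \, \big( \lambda n' . \, h \, k \, (\hat\sigma n') \, (e n') \big) .
\end{align*}
For $k \Vdash z$, consider the subset
\[
\{ (w,x) \mid \forall n \Vdash x \ \ hknw \in T(z,x) \}
\]
of $\bbA \times X$. It contains $\iota(S_z)$ by the first equation. It is $\Theta$-closed by the second equation
and~\eqref{equ:realclosed}. Hence it contains $\Gamma(S_z)$, and $h$ shows that $C \leq T$. This proves the claim.

Let $(K_i, (w_i, x_i))_{i \in I}$ present $\Gamma$. Make $I$ an assembly by letting the realizers of $i$ be the pairs
$\langle w_i, n \rangle$ with $n \Vdash x_i$. Then $x : I \to X$ is a morphism, and the $K_i$ form a predicate $K$ on
$I \times X$. We check the conditions of Lemma~\ref{thm:criterion}.

Condition (a) holds because $(w_i, x_i) \in \Gamma(K_i)$ and $w_i$ can be computed from any realizer of $i$.

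For (b), let $S$ be a predicate on $Z \times X$, and let the graph of $\xi : Z \to X$ lie in its closure. Define
\begin{equation}
\label{equ:zprime}
Z' = \{ (z,i) \mid x_i = \xi z \wedge K_i \subseteq S_z \} ,
\end{equation}
with the realizers inherited from $Z \times I$. Over $Z'$ the predicate $K$ is literally contained in $S$, so it remains
only to see that $Z' \to Z$ is a cover. Let $\hat\xi$ track $\xi$. By hypothesis there is $g$ with
$(gk, \xi z) \in \Gamma(S_z)$ whenever $k \Vdash z$. For such $k$ and $z$ there is therefore an $i$ with $w_i = gk$,
$x_i = \xi z$ and $K_i \subseteq S_z$. Then $(z,i) \in Z'$, and it is realized by
$\langle k, \langle gk, \hat\xi k \rangle \rangle$. This term depends on $k$ alone, so $Z' \to Z$ is a cover.

Thus $\Asm_\catE(\bbA)$ is set compact, and Theorem~\ref{thm:main} is proved. \qed

\subsection*{Proof of Theorem~\ref{thm:nid}.} We go through the same constructions, keeping their notation. In each case a
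pair of presentable operators $F, G : X \opto Y$ is given in the new category, and NID is assumed in the old one.

\emph{Slices.} Let $p : X \to J$ and $p' : Y \to J$ be the structure maps, and regard $F$ and $G$ as operators in $\catE$ with
the same rules. On subsets $J' + S$ of $J + X$, impose the conditions
\[
p(S) \subseteq J' \qquad \text{and} \qquad F(S) \cap (p')^{-1}(J') \subseteq G(S) .
\]
The operator on the left of the second condition is presented by adding the premise $j$ to each rule of $F$ over $j$. For
$S \subseteq X_j$, the subset $\{j\} + S$ satisfies the conditions if and only if $S$ is a model over $j$. Take a
generating family $(J_i + K_i, x_i)$ for these conditions, and keep those $i$ with $x_i \in X$ and $J_i = \{ p x_i \}$. Each
remaining $K_i$ is a model over $p x_i$. If $S$ is a model over $j$ and $x \in S$, then a generator with point $x$ contained
in $\{j\} + S$ has $J_i = \{j\}$, by the first condition. So we have a generating family in $\catE/J$.

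\emph{Presheaves.} The models at stage $W_!$ are the subsets $S$ of $\tilde X$ at stage $W$ that are closed under restriction
and satisfy $\tilde F(S) \subseteq \tilde G(S)$. Take a generating family for these conditions in $\catE/\bbC_0$, and keep
the members of the form $(L_i, (1_{c_i}, x_i))$. Then $L$ is a model at stage $I_!$ containing the graph of $\hat x$. Let $S$
be a model at stage $Z$ containing the graph of $\xi$. Each $S^z$ satisfies the conditions and contains $(1_c, \xi z)$. So
the object $V$ defined earlier covers $|Z|$, and $V_! \to Z$ and $V_! \to I_!$ show that $(L, \hat x)$ is a generating family.

\emph{Sheaves.} Regard $F$ and $G$ as operators in $\catF$ with the same rules. The operator $\bar\jmath$ on subsets which
applies $j$ pointwise is presentable: if the truth values $p_l$ present $j$, it has the rules $(\{ x \mid p_l \}, x)$. At a
stage in $\catF_j$, the models are the subsets with $\bar\jmath(S) \subseteq S$ and $F(S) \subseteq \bar\jmath \, G(S)$. Take a
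generating family $(K_i, x_i)_{i \in I}$ for these conditions in $\catF$. Since $K$ is $j$-closed,
\eqref{equ:reflection} gives $\eta^*(\sh K) = K$. The statement that $(\sh K)_s$ is a model containing $\bar x(s)$ is closed.
It holds for $s$ in the image of $\eta$, and hence for all $s \in \sh I$. That $(\sh K, \bar x)$ generates follows by
applying $\sh$, exactly as for condition (b) above.

\emph{Exact completion.} Choose covers $q : X_0 \to X$ and $q' : Y_0 \to Y$ from $\catC$. Pull the rules of $F$ back along $q'$,
cover their index object by an object of $\catC$, and replace the premises by their inverse images under $q$. This gives an
operator $F_0$ presented in $\catC$ with $F_0 q^* = (q')^* F$. Define $G_0$ likewise. Under $q^*$, the models of $(F,G)$
correspond to the models of $(F_0, G_0)$ that are saturated for the kernel of $q$, and saturation is a condition of the same
kind. A generating family for these conditions in $\catC$ generates at all stages of $\catD$, since these are covered by
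stages in $\catC$. Its image under $q$ is a generating family for $(F,G)$.

\emph{Assemblies.} Let $F^\sharp : \bbA \times X \opto \bbA \times Y$ be presented in $\catE$ by the rules
$(L_{m,a,e}, (\langle m, e \rangle, \tau a))$, formed from a polynomial for $F$. Define $G^\sharp$ likewise. The subobject
$F(S)$ is represented by the predicate with fibres $F^\sharp(S_z)$, and similarly for $G$. Say that $d \in \bbA$
\emph{witnesses} $R \subseteq \bbA \times X$ if
\[
n \Vdash y \ \wedge \ (w,y) \in F^\sharp(R) \quad \Longrightarrow \quad (dnw, y) \in G^\sharp(R) .
\]
Then $S$ is a model if and only if there is $g$ such that $gk$ witnesses $S_z$ whenever $k \Vdash z$.

By Lemma~\ref{thm:basic}, the condition that $d$ witnesses $R$ is an inclusion between two presentable operators in
$\catE/\bbA$, with values in the object of triples $(n,w,y)$ such that $n \Vdash y$. Take a generating family
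$(K_i, (r_i, x_i))_{i \in I}$ for it, and let $i$ lie over $d_i$. Let the realizers of $i$ be the triples
$\langle d_i, r_i, n \rangle$ with $n \Vdash x_i$. The first two components show that $K$ is a model containing the graph
of $x$.

Let $S$ be a model, with $g$ as above, that contains the graph of $\xi$. There is $g'$ with $g'k \in S(z, \xi z)$ whenever
$k \Vdash z$. For such $k$ and $z$ there is $i$ with $d_i = gk$, $r_i = g'k$, $x_i = \xi z$ and $K_i \subseteq S_z$. So the
term $\langle k, \langle gk, g'k, \hat\xi k \rangle \rangle$ shows that the assembly $Z'$ of~\eqref{equ:zprime} covers $Z$.
Hence $(K,x)$ is a generating family. \qed

\end{document}
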